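\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[authoryear,round]{natbib}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{assumption}{Assumption}

\title{\bf When is a partial conjunction test admissible?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial conjunction test asks whether at least $r$ of $n$ null hypotheses are
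false. Wang and Owen showed, for independent or positively dependent p-values,
that a sensitive generalized Benjamini--Heller test is admissible among monotone
tests if its component meta-analysis tests are admissible. We remove the
dependence and sensitivity conditions, and we show that the converse depends on
the model. It holds when the alternatives are rich enough, and in Birnbaum's
nonparametric model we find all admissible monotone tests. For independent
normal statistics it fails at every level and for every $1<r<n$, although a form
of it survives for tests based on sums. In particular, for $r\ge2$ the Simes
partial conjunction test is admissible if and only if $r\ge n-1$. We also find
the most powerful monotone test against a common one-sided normal effect. It is
unique, and for $1<r<n$ every one of its component tests is inadmissible.
\end{abstract}

\section{Introduction}

A significant meta-analysis of $n$ studies shows only that one of them has an
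effect. To claim replication one has to reject the partial conjunction (PC) null
hypothesis that fewer than $r$ do. \citet{BH08} test it by discarding the $r-1$
smallest p-values and combining the other $k=n-r+1$ by a meta-analysis rule.
This is called a BHPC test. Its generalized form (GBHPC) applies a possibly
different rule to each set of $k$ studies and rejects when all of them reject.

\citet{WO19} proved that GBHPC tests form a complete class among monotone tests.
They also proved that a sensitive GBHPC test is admissible in that class when
each of its meta-analysis rules is admissible. Both results assume independence
or positive dependence. The second condition is only sufficient. It covers the
rules of Fisher and Tippett, but it says nothing about the widely used rule of
Simes, which is inadmissible for normal data. One might guess that an
inadmissible rule always gives an inadmissible PC test. Table~\ref{tab} shows
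that it need not. The reason is that a rule is applied to the least significant
studies, and an improvement for a fixed set of studies can be a loss for a set
selected in that way.

\begin{table}[ht]
\centering
\caption{\label{tab}Admissibility among monotone tests for independent one- or
two-sided normal statistics, $1<r<n$, at any level. The first row is from
\citet{WO19}. The rest of the last column is proved here.}
\begin{tabular}{lll}
Rule for combining $k$ p-values & Meta-analysis test & BHPC test\\
\midrule
Fisher, Tippett & admissible & admissible\\
Largest p-value, exactly calibrated & inadmissible & admissible\\
Simes, $k=2$ & inadmissible & admissible\\
Simes, $k\ge3$ & inadmissible & inadmissible\\
Logit, Cauchy, $k\ge3$ & inadmissible & inadmissible
\end{tabular}
\end{table}

Later work has taken other directions. \citet{GHS21}, \citet{VWW22} and
\citet{COI26} characterize admissible closed tests and merging functions when
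one procedure must improve on another at every data point. The last of these
papers shows that admissible local tests can yield an inadmissible closed test.
We compare power functions, as Wang and Owen do, so a competitor may give up
some rejections to gain others. \citet{LZJ22} gain power in PC testing by
conditioning, outside the GBHPC class. \citet{RHPA22} and \citet{LD26} derive
optimal procedures for other multiple testing problems.

We first prove both theorems of Wang and Owen under arbitrary dependence, with a
weaker sufficient condition that does not involve sensitivity. In the
nonparametric model of \citet{B54} this condition is also necessary. Their
original condition is necessary in a larger family of models, which includes
normal statistics with an unknown common correlation.

Independent normal statistics are harder, and take up most of the paper. We show
that a BHPC p-value based on a sum $\sum_i\psi(X_i)$ is admissible at all levels
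exactly when $\psi$ is convex, and we settle the case of Simes' rule. We then
prove a Neyman--Pearson lemma for monotone PC tests. The optimal test discounts
more than $r-1$ small p-values. Against beta alternatives it is a trimmed form
of Fisher's test.

Section~\ref{sec:prelim} sets out notation and earlier results.
Section~\ref{sec:general} treats general models and Section~\ref{sec:normal}
independent normal statistics. Section~\ref{sec:np} finds most powerful tests,
and Section~\ref{sec:concl} says what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Study $i$ has a parameter $\theta_i\in\Theta_{0i}\cup\Theta_{1i}$ and a p-value
$P_i$ that is valid for $H_{0i}:\theta_i\in\Theta_{0i}$. Like Wang and Owen we
suppose that $P_i>0$ almost surely, that the $\theta_i$ vary freely, and that
the law of $P_v=(P_i)_{i\in v}$ depends on $\theta$ only through $\theta_v$. We
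also allow a freely varying nuisance parameter that affects the dependence but
not the margins. It is suppressed in the notation, and level and power
comparisons must hold for all its values.

The PC null $H_0^{r/n}$ says that at most $r-1$ of the $H_{0i}$ are false.
Throughout, $k=n-r+1$, $0<\alpha<1$, and $u$ ranges over the subsets of
$1{:}n=\{1,\dots,n\}$ of size $k$. The hypothesis $H_{0u}$ says that $H_{0i}$
holds for all $i\in u$.

A \emph{monotone test} is a Borel rejection region $R\subset(0,1]^n$ such that
$p\in R$ and $p'\le p$ imply $p'\in R$. Those of level $\alpha$ are exactly the
sets $\{f\le\alpha\}$ for valid non-decreasing p-values $f$, since one may take
$f=\alpha$ on $R$ and $f=1$ elsewhere. The boundary of such a set has Lebesgue
measure (written $\vol$) zero. We write $R'\succeq R$ if $R'$ is at least as
powerful as $R$ at every alternative.

\begin{defn}[Admissibility]
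A monotone level $\alpha$ test $R$ is \emph{admissible} if every monotone level
$\alpha$ test $R'\succeq R$ has the same power function as $R$. A p-value $f$ is
\emph{$\alpha$-admissible} if $\{f\le\alpha\}$ is admissible.
\end{defn}

This is the monotone $\alpha$-admissibility of Wang and Owen. We use it for
$H_{0u}$ as well as for $H_0^{r/n}$.

\begin{defn}[Shadow]
The \emph{shadow} $R_v$ of a monotone test $R$ is its projection on the
coordinates in $v\subset1{:}n$. We identify a subset of $(0,1]^v$ with the
cylinder over it.
\end{defn}

A GBHPC p-value has the form $f=\max_ug_u(p_u)$, where $g_u$ is non-decreasing
and valid for $H_{0u}$. It is a BHPC p-value if all $g_u$ equal one symmetric
function $g$, and then $f=g(p_{(r)},\dots,p_{(n)})$, where
$p_{(1)}\le\dots\le p_{(n)}$. It is \emph{sensitive} if it tends to $0$ whenever
$r$ of its arguments do. In that case there is a $\delta>0$ such that
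$g_u\le\alpha$ as soon as one argument of $g_u$ is at most $\delta$. For BHPC
p-values and for sensitive GBHPC p-values, taking $p_j$ small for $j\notin u$
shows that the shadow of $\{f\le\alpha\}$ on $u$ is $\{g_u\le\alpha\}$.

In the \emph{normal models}, $Z_i\sim N(\theta_i,1)$ are independent,
$\theta_i\ge0$, and $H_{0i}$ says $\theta_i=0$. The statistic is $X_i=Z_i$ in
the one-sided model and $X_i=|Z_i|$ in the two-sided model, with range $I=\real$
or $I=[0,\infty)$. With $G_t(x)=\Pr_t(X_i>x)$, the p-value is $P_i=G_0(X_i)$.

\subsection{Earlier results}

\citet[Theorems 3.3 and 3.4 of the arXiv version]{WO19} assume that the p-values
are independent or PRDS. Under Assumption~\ref{a:strong} below, they show that
every valid monotone p-value is dominated by a GBHPC p-value. Assuming also that
the alternatives to each $H_{0u}$ form a complete family, they show that a
sensitive GBHPC p-value is $\alpha$-admissible if every $g_u$ is admissible.

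We also use the classical description of admissible meta-analysis tests
\citep{B55,S56,E70,M82,M85}.

\begin{thm}\label{t:convex}
In either normal model, a monotone level $\alpha$ test of $H_{0u}$ is admissible
if and only if its size is $\alpha$ and its acceptance region on the $X$ scale
is convex up to a null set.
\end{thm}

\section{Admissibility in general models}\label{sec:general}

\begin{assumption}[Strong alternatives]\label{a:strong}
$\sup_{\theta_i\in\Theta_{1i}}\Pr_{\theta_i}(P_i\le t)=1$ for all $i$ and $t>0$.
\end{assumption}

\begin{assumption}[Identifiability]\label{a:complete}
Two monotone tests of $H_{0u}$ with the same power function agree almost surely
under every alternative to $H_{0u}$.
\end{assumption}

\begin{assumption}[Separation]\label{a:sep}
Every law in the model has a Lebesgue density. If $D,D'$ are monotone tests with
$\vol(D\setminus D')>0$, then $\Pr_\theta(D)>\Pr_\theta(D')$ for some parameter
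value under which all $H_{0i}$ are false.
\end{assumption}

Assumption~\ref{a:complete} follows from completeness, and also from
Assumption~\ref{a:sep}. The normal models satisfy Assumptions~\ref{a:strong}
and~\ref{a:complete}. Under Assumption~\ref{a:sep}, $R'\succeq R$ means that
$R'\supset R$ almost everywhere. The next two models satisfy all three
assumptions.

\begin{exmp}[Birnbaum's model]\label{e:birn}
The $P_i$ are independent, uniform under the null, and have arbitrary
non-uniform non-increasing densities otherwise. If $\vol(D\setminus D')>0$,
choose $y$ interior to $D$ and outside the closure of $D'$. When $P_i$ is
uniform on $(0,y_i]$ we have $\Pr(D)=1>\Pr(D')$.
\end{exmp}

\begin{exmp}[Unknown correlation]
Give the $Z_i$ of the one-sided model an unknown common correlation
$\rho\in[0,1)$. Choose $y$ as before, but on the $X$ scale, and let
$\theta=y+a\one$ with $a$ large. As $\rho\to1$, $X$ converges in law to
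$y+V\one$ with $V\sim N(a,1)$. For some $\epsilon>0$, therefore,
$\liminf\Pr(D)\ge\Pr(V>-\epsilon)>\Pr(V>\epsilon)\ge\limsup\Pr(D')$.
\end{exmp}

For a monotone level $\alpha$ test $R$, let $\cU(R)$ be the set of $u$ for which
$R_u$ is an admissible test of $H_{0u}$. Our condition is
\begin{equation}\label{eq:A}
R=\bigcap_{u\in\cU(R)}R_u\quad\text{almost surely under every alternative.}
\end{equation}
It does not ask that all shadows be admissible. For instance, with $n=3$ and
$r=2$, the test $\max(p_1,p_2)\le\alpha$ satisfies \eqref{eq:A} in the normal
models, although one of its shadows has size $\alpha^2$.

\begin{thm}\label{t:suff}
Let Assumption~\ref{a:strong} hold, with any dependence among the p-values.
\begin{enumerate}
\item[(a)] A monotone test has level $\alpha$ for $H_0^{r/n}$ if and only if
each shadow $R_u$ has level $\alpha$ for $H_{0u}$. Every valid monotone p-value
is bounded below by a GBHPC p-value.
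\item[(b)] Under Assumption~\ref{a:complete}, a monotone level $\alpha$ test
satisfying \eqref{eq:A} is admissible.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:nec}
Let Assumptions~\ref{a:strong} and~\ref{a:sep} hold.
\begin{enumerate}
\item[(a)] A sensitive GBHPC p-value is $\alpha$-admissible if and only if every
$g_u$ is.
\item[(b)] Suppose the $P_i$ are independent and uniform under their nulls. Then
a monotone level $\alpha$ test is admissible if and only if it satisfies
\eqref{eq:A}, and $\cU(R)=\{u:\vol(R_u)=\alpha\}$.
\end{enumerate}
\end{thm}

The following limit is the device of Wang and Owen; see also \citet{LRS05}. A
union bound replaces their use of positive dependence.

\begin{lem}\label{l:limit}
Under Assumption~\ref{a:strong}, for any $v$ and $\theta_v$ there are parameters
$\theta^m$, equal to $\theta_v$ on $v$ and non-null off $v$, such that
$\Pr_{\theta^m}(R)\to\Pr_{\theta_v}(R_v)$ for every monotone test $R$.
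\end{lem}

\begin{proof}
For $j\notin v$ choose $\theta^m_j\in\Theta_{1j}$ with $\Pr(P_j>1/m)\le1/m$. The
Borel sets $R_v^m=\{p_v:(p_v,1/m,\dots,1/m)\in R\}$ increase to $R_v$, and
$\Pr_{\theta_v}(R_v^m)-n/m\le\Pr_{\theta^m}(R)\le\Pr_{\theta_v}(R_v)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:suff}]
Take $v=u$ in Lemma~\ref{l:limit}. Then $\theta^m$ satisfies $H_0^{r/n}$ exactly
when $\theta_u$ satisfies $H_{0u}$. So the shadows of a level $\alpha$ test have
level $\alpha$, and $R'\succeq R$ implies $R'_u\succeq R_u$. Conversely, level
$\alpha$ shadows give a level $\alpha$ test, because $R\subset R_u$ and
$H_0^{r/n}$ implies some $H_{0u}$.

For a valid monotone $f$, let $g_u$ be its infimum over the arguments outside
$u$. The set $\{g_u\le\alpha\}$ lies in the shadow of $\{f\le\alpha'\}$ for
every $\alpha'>\alpha$. Hence $g_u$ is valid, and $\max_ug_u\le f$.

For (b), let $R'\succeq R$ have level $\alpha$. For $u\in\cU(R)$ the shadows
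$R'_u$ and $R_u$ have the same power, so they agree almost surely under every
alternative to $H_{0u}$. Every PC alternative violates every $H_{0u}$. Thus
$R'\subset\bigcap_{u\in\cU(R)}R'_u=R$ almost surely under every PC alternative.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:nec}]
Sufficiency follows from Theorem~\ref{t:suff} in both parts.

(a) If $R_u=\{g_u\le\alpha\}$ is inadmissible, some monotone level $\alpha$ test
$B$ contains it almost everywhere and has larger volume. The test
$B\cap\bigcap_{u'\ne u}R_{u'}$ has level $\alpha$ and contains $R$ almost
everywhere. By sensitivity it also contains
$(B\setminus R_u)\times(0,\delta]^{r-1}$, so it strictly dominates $R$.

(b) A shadow of volume $\alpha$ is admissible, since a dominating test contains
it almost everywhere. Let $R^*$ be the intersection of the shadows of volume
$\alpha$, or the whole cube if there are none, and suppose
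$\vol(R^*\setminus R)>0$. Choose $y\in R^*$ outside the closure of $R$, and let
$s_0=\sup\{s:sy\in R\}<1$, with $s_0=0$ if $R$ is empty. For $s_0<s<1$, adding
the box $(0,sy]$ to $R$ increases its volume. It leaves the shadows of volume
$\alpha$ unchanged, and adds at most $s^k-s_0^k$ to the volume of the others.
For $s$ near $s_0$ the new test has level $\alpha$, so $R$ is inadmissible. The
same argument with $r=1$ shows that a shadow of volume less than $\alpha$ is
inadmissible.
\end{proof}

\section{Independent normal statistics}\label{sec:normal}

In this section the model is either normal model and $1<r<n$. We study two
families of combining rules: sums, and rules that compare order statistics with
critical values.

\begin{thm}\label{t:sum}
Let $\psi$ be continuous and strictly increasing on the interior of $I$. Let $g$
be the exact p-value for large values of $\sum_{i=1}^k\psi(X_i)$, and let $f$ be
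its BHPC p-value.
\begin{enumerate}
\item[(a)] The following are equivalent: $f$ is $\alpha$-admissible for all
$\alpha$; $g$ is $\alpha$-admissible for all $\alpha$; $\psi$ is convex.
\item[(b)] If $k\ge3$ and $\psi$ has range $\real$, the same equivalence holds
for each single $\alpha$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:step}
Let $0\le c_1\le\dots\le c_k<1$. Suppose that the meta-analysis test
$B=\{p\in(0,1]^k:p_{(i)}\le c_i\text{ for some }i\}$ has size $\alpha$.
\begin{enumerate}
\item[(a)] If $c_1=\dots=c_{k-1}<c_k$, then $B$ is inadmissible but its BHPC
test is admissible.
\item[(b)] If $k\ge3$ and $0<c_1<c_2<c_3$, then its BHPC test is inadmissible.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:simes}
For every $1<r<n$ there is a sensitive BHPC p-value that is $\alpha$-admissible
for all $\alpha$, although its combining rule is $\alpha$-admissible for no
$\alpha$. For $2\le r\le n$ and any $\alpha$, the Simes BHPC p-value is
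$\alpha$-admissible if and only if $r\ge n-1$.
\end{cor}

\begin{proof}
For the first claim combine $k$ p-values by the exact p-value of
$\min(2p_{(1)},p_{(k)})$. For the second take $c_i=i\alpha/k$. The case $r=n$
follows from Theorems~\ref{t:convex} and~\ref{t:suff}.
\end{proof}

Theorem~\ref{t:sum}(b) gives the last row of Table~\ref{tab}. In the one-sided
model the logit and Cauchy rules have an odd nonlinear $\psi$. In the two-sided
model no increasing $\psi$ with range $\real$ is convex, so for $k\ge3$
Stouffer's rule applied to two-sided p-values also gives an inadmissible BHPC
test.

\subsection{Admissible tests with inadmissible shadows}

Near $\theta=0$ the power of a PC test is its volume, while its level restricts
only its shadows. This leads to the inequality of \citet{LW49}. We need its
equality case, which we take from the entropy argument of \citet{H78}.

\begin{proof}[\bf Proof of Theorem~\ref{t:step}(a)]
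Write $a=c_1$ and $b=c_k$, so that $\alpha=1-(1-a)^k+(b-a)^k$. The test $B$
accepts when one $X_i$ is just below $G_0^{-1}(b)$ and the others are at a fixed
value between $G_0^{-1}(b)$ and $G_0^{-1}(a)$. It rejects near the midpoint of
two such points with different $i$. By Theorem~\ref{t:convex} it is
inadmissible.

Let $R$ be the BHPC test and let $R'\succeq R$ have level $\alpha$. Fix $u$.
Then $R'_u\succeq B$. We first use the half-space argument of \citet{S56}. The
set $R'_u\setminus B$ misses $\{p_i\le a\}$. If $B\setminus R'_u$ met that set
in positive volume, it would have larger probability than $R'_u\setminus B$ when
$\theta_i$ is large and the other parameters are zero. Hence $R'_u$ contains
$\{\min_{i\in u}p_i\le a\}$ almost everywhere, and for every $u$
\begin{equation}\label{eq:left}
\vol\bigl(R'_u\cap(a,1]^k\bigr)\le(b-a)^k .
\end{equation}

Choose $v\supset u$ with $|v|=k+1$. Apply Lemma~\ref{l:limit} with $\theta_v$
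positive and let $\theta_v\to0$, to get $\vol(R'_v)\ge\vol(R_v)$. Now $R_v$
contains all points with two or more coordinates in $(0,a]$. Among points with
exactly one such coordinate, $R'_v$ has no more volume than $R_v$, by
\eqref{eq:left}. So $K=R'_v\cap(a,1]^{k+1}$ has volume at least $(b-a)^{k+1}$.

Let $Y$ be uniform on $K$, let $Y_{-j}$ omit its $j$th coordinate, and let
$\Ent$ denote differential entropy. Then
\[
\Ent(Y)=\sum_j\Ent(Y_j\mid Y_1,\dots,Y_{j-1})\ge\sum_j\Ent(Y_j\mid Y_{-j})
=(k+1)\Ent(Y)-\sum_j\Ent(Y_{-j}).
\]
With \eqref{eq:left} this gives
$k\log\vol(K)\le\sum_j\Ent(Y_{-j})\le k(k+1)\log(b-a)$, so equality holds
throughout. Equality for $j=1$ says that $Y_1$ is independent of $Y_{-1}$, and
by relabeling the same is true of each coordinate. Thus $K$ is a product set up
to a null set. By monotonicity it is a box with lower corner $a\one$, and since
all $\Ent(Y_{-j})$ equal $k\log(b-a)$ it is $(a,b]^{k+1}$. Hence $R'_u$ contains
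$B$, and so equals it, almost everywhere. As $u$ was arbitrary, $R'\subset R$
almost everywhere.
\end{proof}

\subsection{Inadmissibility}

We improve a BHPC test by moving a little null probability from one part of its
boundary to another. The main work is to make the gain hold for all $\theta$ at
once.

Let $\cC=\{x\in I^k:x_1\ge\dots\ge x_k\}$, and let $Q$ be the law on $\cC$ of
$k$ sorted null statistics. A BHPC test rejects when the $k$ smallest $X_i$,
sorted, fall in an increasing set $B\subset\cC$. It has level $Q(B)$. The
likelihood ratio of one statistic is $\ell_t(x)=e^{tx-t^2/2}$ in the one-sided
model and $\cosh(tx)e^{-t^2/2}$ in the two-sided model. For
$\tau\in[0,\infty)^k$ put
\[
L_\tau(x)=\frac1{k!}\sum_\pi\prod_{i=1}^k\ell_{\tau_{\pi(i)}}(x_i),
\qquad m_u(t)=\prod_{j\notin u}G_{\theta_j}(t),
\]
where $\pi$ runs over permutations. Summing over the set $u$ that holds the $k$
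smallest statistics shows that the power is
$\sum_u\int_BL_{\theta_u}(x)m_u(x_1)\,dQ$.

The function $L_\tau$ is symmetric and convex on $I^k$, and for $\tau\neq0$ it
is strictly increasing in each coordinate. Fix $M>0$. Uniformly on
$\{x_1\le M\}$, as $\tau\to0$,
\begin{equation}\label{eq:local}
L_\tau(x)=1+\kappa(\tau)\dot L(x)+O\bigl(\kappa(\tau)^2(1+\|x\|^2)\bigr).
\end{equation}
Here $\kappa=\sum\tau_i$ and $\dot L=\sum x_i/k$ in the one-sided model, while
$\kappa=\sum\tau_i^2$ and $\dot L=\sum(x_i^2-1)/(2k)$ in the two-sided model. On
$\{x_1\le M\}$ we also have $\ell_t(x_i)\le e^{M^2/2}$ and
$m_0\le m_u(x_1)\le1$, where $m_0=G_0(M)^{r-1}$.

By symmetry we take $\theta_1\le\dots\le\theta_n$. We allow infinite values,
with $\ell_\infty=0$ and $G_\infty=1$. Then $L_{\theta_u}(x)m_u(x_1)$ is bounded
and jointly continuous on $\{x_1\le M\}\times[0,\infty]^n$. Write
$|\tau|=\max_i\tau_i$.

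\begin{defn}[Exchange]
An \emph{exchange} is a finite signed measure $\nu=\nu^+-\nu^-$ on some set
$\cC\cap\{x_1\le M\}$, with total mass zero and finite second moments. Its gains
for meta-analysis and for the PC test are
\[
D_\nu(\tau)=\int L_\tau\,d\nu,\qquad
\Delta_\nu(\theta)=\sum_u\int L_{\theta_u}(x)\,m_u(x_1)\,d\nu .
\]
It is \emph{favorable} if $\int\dot L\,d\nu>0$, $D_\nu(\tau)>0$ for
$0<|\tau|<\infty$, and $\Delta_\nu(\theta)>0$ whenever $\theta_{k+1}<\infty$. It
is \emph{guarded} by $z\in\supp\nu^+$ if for some $\gamma>0$ the measure $\nu^-$
is carried by
\[
N(z,\gamma)=\{x\in\cC:x_1+\dots+x_j\le z_1+\dots+z_j-\gamma
\text{ for }j=1,\dots,k\}.
\]
\end{defn}

The key lemma says that once the $r-1$ largest effects are large, a guarded
exchange gains at least as much in the PC test as in meta-analysis.

\begin{lem}\label{l:guard}
If $\nu$ is guarded, there is a $T$ such that $D_\nu(\tau)>0$ for
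$T\le|\tau|<\infty$, and
\begin{equation}\label{eq:guard}
\Delta_\nu(\theta)\ge D_\nu(\theta_{1:k})
+\frac{m_0}4\sum_{u\ne1:k}\int L_{\theta_u}\,d\nu^+
\qquad\text{whenever }\theta_{k+1}\ge T.
\end{equation}
One $T$ serves for all exchanges on $\{x_1\le M\}$ that have $\nu^-$ carried by
$N(z,\gamma)$ and share a bound on $\nu^-(\cC)/\nu^+(U)$, where
$U=\{x:\|x-z\|_\infty<\gamma/(2k)\}$.
\end{lem}

\begin{proof}
Sort $\tau$ in decreasing order. On $\cC$, the ratio of $L_\tau(x)$ to
$\exp(\tau\cdot x-\|\tau\|^2/2)$ lies between $1/(2^kk!)$ and $1$. Summation by
parts gives $\tau\cdot x\le\tau\cdot z-\gamma|\tau|$ on $N(z,\gamma)$, while
$\tau\cdot x\ge\tau\cdot z-\gamma|\tau|/2$ on $U$. So for large $T$,
\[
\int L_\tau\,d\nu^-\le\frac{m_0}2\int L_\tau\,d\nu^+\qquad\text{if }|\tau|\ge T.
\]
This proves the first claim. If $\theta_{k+1}\ge T$, it also shows that each
term of $\Delta_\nu$ with $u\ne1{:}k$ is at least
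$(m_0/2)\int L_{\theta_u}\,d\nu^+$.

The remaining term is at least
$D_\nu(\theta_{1:k})-\int L_{\theta_{1:k}}(1-m_{1:k})\,d\nu^+$. For
$x_1\le M<T\le t$, Mills' inequality gives
\[
1-G_t(x_1)\le\Phi(x_1-t)\le\frac{\phi(x_1-t)}{T-M}\le\frac{\ell_t(x_1)}{T-M}.
\]
In each product that makes up $L_{\theta_{1:k}}$, bound the factor at $x_1$ by
$e^{M^2/2}$. This yields
\[
L_{\theta_{1:k}}(x)\{1-m_{1:k}(x_1)\}
\le\sum_{j>k}\frac{L_{\theta_{1:k}}(x)\,\ell_{\theta_j}(x_1)}{T-M}
\le\frac{e^{M^2/2}}{T-M}\sum_{u\ne1:k}L_{\theta_u}(x).
\]
Increase $T$ until the last constant is at most $m_0/4$.
\end{proof}

\begin{lem}\label{l:realize}
Let $\nu$ be favorable and guarded by $z$. Let $B,B_1,B_2,\dots$ be increasing
subsets of $\cC$ with the same $Q$-measure. Suppose that for some $a_j>0$ the
measures $\nu_j=a_j(1_{B_j}-1_B)Q$ converge weakly to $\nu$, and that
$\sup_j\int(1+\|x\|^2)\,d|\nu_j|<\infty$. Suppose also that, for fixed $M$ and
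$\gamma$, each $\nu_j$ is carried by $\{x_1\le M\}$ and each $\nu_j^-$ by
$N(z,\gamma)$. Then the BHPC test based on $B$ is inadmissible.
\end{lem}

\begin{proof}
Since $\liminf\nu_j^+(U)\ge\nu^+(U)>0$, Lemma~\ref{l:guard} holds with one $T$
for all large $j$. The moment bound makes the $|\nu_j|$ tight. Hence
$D_{\nu_j}\to D_\nu$ and $\Delta_{\nu_j}\to\Delta_\nu$ uniformly, and
$\int\dot L\,d\nu_j\to\int\dot L\,d\nu$.

For large $j$ we have $D_{\nu_j}\ge0$ everywhere: on a fixed neighborhood of $0$
by \eqref{eq:local}, for $|\tau|\ge T$ by Lemma~\ref{l:guard}, and in between by
uniform convergence. By \eqref{eq:guard}, $\Delta_{\nu_j}\ge0$ when
$\theta_{k+1}\ge T$. The set $\{\theta_{k+1}\le T\}$ is compact, so
$\Delta_{\nu_j}>0$ on it for large $j$. Finally, $\Delta_{\nu_j}/a_j$ is the
difference in power between the BHPC tests based on $B_j$ and on $B$.
\end{proof}

The last lemma builds a favorable exchange from two parts. One improves the
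lower coordinates at each fixed $x_1$, and the other gains when all effects are
zero or infinite.

\begin{lem}\label{l:two}
Let $\nu_1$ be an exchange with $\int\dot L\,d\nu_1>0$, with $D_{\nu_1}(\tau)>0$
for $0<|\tau|<\infty$, and with $\int L_\tau(x)m(x_1)\,d\nu_1\ge0$ for all
$\tau$ and all bounded continuous $m\ge0$. Let $\nu_2$ be a guarded exchange
with $\int G_0(x_1)^j\,d\nu_2>0$ for $j=1,\dots,r-1$. Then
$\nu_1+\epsilon\nu_2$ is favorable for all small $\epsilon>0$.
\end{lem}

\begin{proof}
Taking $m=(m_u-m_0)_+$ gives
$\Delta_{\nu_1}(\theta)\ge m_0\sum_uD_{\nu_1}(\theta_u)$. Let $T$ come from
Lemma~\ref{l:guard} for $\nu_2$. By \eqref{eq:local}, $D_{\nu_2}/D_{\nu_1}$ is
bounded on $0<|\tau|\le T$, and it is positive beyond. So for small $\epsilon$
we have $m_0D_{\nu_1}+\epsilon D_{\nu_2}>0$ on $0<|\tau|<\infty$ and
$\int\dot L\,d(\nu_1+\epsilon\nu_2)>0$. By \eqref{eq:guard},
$\Delta_{\nu_1}+\epsilon\Delta_{\nu_2}>0$ when $T\le\theta_{k+1}<\infty$.

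On the compact set $\{\theta_{k+1}\le T\}$, the function $\Delta_{\nu_1}\ge0$
can vanish only if every finite $\theta_i$ is zero. If $k+j$ of them are zero
and the rest infinite, then
$\Delta_{\nu_2}=\binom{k+j}k\int G_0(x_1)^j\,d\nu_2>0$. By compactness the sum
is positive on this set too when $\epsilon$ is small.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:sum}]
If $\psi$ is convex then $g$ is $\alpha$-admissible, by Theorem~\ref{t:convex}.
If $g$ is $\alpha$-admissible then so is $f$, by Theorem~\ref{t:suff}. So we
suppose that $\psi$ is not convex and show that $f$ is inadmissible. At a given
level write $B=\{x\in\cC:\sum\psi(x_i)\ge b\}$ and
$S=\{x\in\cC:\sum\psi(x_i)=b\}$.

\emph{Reduction.} It suffices to find a favorable guarded exchange with finitely
many atoms, all in $S$. For each positive atom $y$ add $\{x\ge y-t\one\}$ to
$B$, and for each negative atom $y$ remove $\{x\le y+t\one\}$, with a separate
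$t>0$ for each atom. The result is an increasing set. As $t\to0$, the part
actually added or removed shrinks to $y$, because $\psi$ is continuous and
strictly increasing. Its $Q$-measure is positive and continuous in $t$.
Distinct points of $S$ are incomparable, so for small $t$ the changes do not
interfere. We may therefore make their measures proportional to the masses of
the atoms, and Lemma~\ref{l:realize} applies.

\emph{Choice of a point.} Let $O$ be the open set of those $t$ for which
\begin{equation}\label{eq:mid}
\psi(t+a)+\psi(t-a)<2\psi(t)
\end{equation}
for some $a>0$. On some interval $\psi$ rises above its chord. At the last point
$t_0$ where the excess is greatest, \eqref{eq:mid} holds for all small $a$.

Call $t$ \emph{regular} if $\psi(t+h)+\psi(t-h')=2\psi(t)$ along positive
sequences $h,h'\to0$ with $\liminf h'/h\ge1$. Every open interval contains a
regular point. Indeed, a point at which \eqref{eq:mid} fails for arbitrarily
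small $a$ is regular. If the interval has no such point, then $\psi$ minus an
affine function never has a local minimum there, so $\psi$ is concave there. At
a point of differentiability it then has positive derivative, and such a point
is regular.

We treat two cases:
\begin{enumerate}
\item[(i)] some $y\in S$ has $y_1=y_2=t$, where $t\in O$ is regular;
\item[(ii)] $k\ge3$ and $y=(y_1,t_0,\dots,t_0)\in S$ for some $y_1>t_0$.
\end{enumerate}
For part (a), take a regular $t\in O$ and choose $\alpha$ so that $b=k\psi(t)$.
Then (i) holds. For part (b), let $k\psi(\bar t)=b$. Since $\psi$ has range
$\real$, (ii) holds if $t_0<\bar t$. Otherwise there is a regular $t\in O$ with
$t>\bar t$, and (i) holds with $y=(t,t,t',\dots,t')$ for a suitable $t'<\bar t$.

In either case, move two tied coordinates of $y$ apart by $\pm a$ as in
\eqref{eq:mid}, add $2\gamma\one$ with $\gamma>0$ chosen to return to $S$, and
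sort. Call the result $z$. Then $N(z,\gamma)$ contains a neighborhood of $y$ in
$\cC$, so $\nu_0=\delta_z-\delta_y$ is guarded by $z$. By symmetry and
convexity,
\[
D_{\nu_0}(\tau)\ge E(\tau):=L_\tau(y+2\gamma\one)-L_\tau(y).
\]

\emph{Case (i).} By Lemma~\ref{l:guard} there is a $T$ with
$\Delta_{\nu_0}(\theta)\ge(m_0/4)\sum_uE(\theta_u)$ for $\theta_{k+1}\ge T$. Let
$y^h\in S$ be the sorted version of $(t+h,t-h',y_3,\dots,y_k)$, and put
$\mu_h=(\delta_y-\delta_{y^h})/h$.

On $\{\|x-y\|_\infty\le\gamma\}$ the first and second derivatives of $L_\tau$
are $O(E(\tau))$, uniformly in $\tau$. For small $\tau$ they are
$O(\kappa(\tau))$, and $E(\tau)$ has exactly that order. For large $\tau$ they
are $O(|\tau|^2L_\tau(y+\gamma\one))$, and
$L_\tau(y+\gamma\one)=O(e^{-\gamma|\tau|}L_\tau(y+2\gamma\one))$. Compactness
covers the remaining $\tau$. Now $\partial_1L_\tau(y)=\partial_2L_\tau(y)$, and
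replacing $h'$ by $\min(h,h')=h-o(h)$ can only increase $L_\tau(y^h)$. Taylor's
formula gives $L_\tau(y^h)-L_\tau(y)\le o(h)E(\tau)$ uniformly in $\tau$. Hence
$D_{\mu_h}\ge-o(1)E$, and since the first coordinate of $y^h$ is $t+h$,
\[
\Delta_{\mu_h}(\theta)\ge\sum_uL_{\theta_u}(y)\,\frac{m_u(t)-m_u(t+h)}h
-o(1)\sum_uE(\theta_u).
\]
All terms of the first sum are nonnegative. When $\theta_{k+1}\le T$, the term
$u=1{:}k$ is at least a constant $\omega>0$ for all small $h$, because the
density of $X_{k+1}$ is then bounded below near $t$. Choose $\eta>0$ with
$\eta\sup|\Delta_{\nu_0}|<\omega/2$. Since $E$ is bounded, $\eta\nu_0+\mu_h$ is
favorable for small $h$, and it is guarded by $z$.

\emph{Case (ii).} Take $a$ so small that \eqref{eq:mid} holds at $t_0$ and
$t_0+2a<y_1$. For some $a'\in(0,a)$ the point
$y'=(y_1,t_0+a+a',t_0,\dots,t_0,t_0-a+a')$ lies in $S$. By symmetry, convexity
and monotonicity, $L_\tau(y')>L_\tau(y)$ for $\tau\ne0$, and
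$\dot L(y')>\dot L(y)$. As $y'_1=y_1$, the exchange
$\nu_1=\delta_{y'}-\delta_y$ meets the conditions of Lemma~\ref{l:two}. So does
$\nu_2=\delta_{\bar t\one}-\delta_y+\eta\nu_0$ for small $\eta>0$, because
$\bar t<y_1$. Thus $\nu_1+\epsilon\nu_2$ is favorable for small $\epsilon$, and
it is guarded by $z$.
\end{proof}

The boundary of Simes' region is flat, so it cannot be changed near a single
point of a face without losing monotonicity. We tilt a whole face instead.

\begin{proof}[\bf Proof of Theorem~\ref{t:step}(b)]
Put $z_i=G_0^{-1}(c_i)$. The acceptance region is
$A=\{x\in\cC:x_i<z_i\text{ for all }i\}$. Let $q$ be the null density of $X_i$.
For $i=2,3$, let $\sigma_i$ be the probability measure on the face
$\{x\in\cC:x_i=z_i,\ x_l<z_l\text{ for }l\ne i\}$ with density proportional to
$\prod_{l\ne i}q(x_l)$.

Under $\sigma_2$, the coordinate $x_1$ has density proportional to $q$ on
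$(z_2,z_1)$ and is independent of $(x_3,\dots,x_k)$. The latter vector has a
product density restricted to a sublattice. By the FKG inequality \citep{KR80},
non-decreasing functions of it have nonnegative covariance.

Choose a non-constant, non-decreasing $C^1$ function $\chi$ whose derivative has
compact support in the interior of $I\cap(-\infty,z_k)$, with
$\int\chi(x_k)\,d\sigma_2=0$. Put $\nu_1=\chi(x_k)\sigma_2$. For $\tau\ne0$, the
derivative $\partial_kL_\tau$ is bounded away from zero on the part of the face
where $\chi'(x_k)\ne0$. So $L_\tau(x)-\omega_\tau\chi(x_k)$ is non-decreasing on
the face for some $\omega_\tau>0$, and for every $x_1$
\[
\E_{\sigma_2}\bigl[L_\tau(x)\chi(x_k)\mid x_1\bigr]
\ge\omega_\tau\int\chi(x_k)^2\,d\sigma_2>0.
\]
The same holds for $\dot L$, and for $\tau=0$ the left side vanishes. Thus
$\nu_1$ meets the conditions of Lemma~\ref{l:two}.

Under $\sigma_3$ the event $x_1<z_2$ has positive probability, and given
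$x_1>z_2$ the law of $x_1$ is its law under $\sigma_2$. Hence
$\int G_0(x_1)^j\,d(\sigma_3-\sigma_2)>0$ for $j\ge1$. Let $\zeta(x_1)$ be
$(z_1-x_1)^{-1/2}$ minus its $\sigma_2$-mean, and put
$\nu_2=\sigma_3-\sigma_2+\eta\zeta(x_1)\sigma_2$. For small $\eta>0$ these
integrals remain positive for $j\le r-1$. Since $\zeta\to\infty$ as
$x_1\uparrow z_1$, we have $z\in\supp\nu_2^+$, and $\nu_2^-$ is carried by a set
$\{x\le z,\ x_1\le z_1-\gamma\}$. So $\nu_2$ is guarded by $z$. By
Lemma~\ref{l:two}, for some $\epsilon>0$ the exchange
\[
\nu=\nu_1+\epsilon\nu_2=\xi\sigma_2+\epsilon\sigma_3,\qquad
\xi(x)=\chi(x_k)-\epsilon+\epsilon\eta\zeta(x_1),
\]
is favorable. It is guarded by $z$ for the same reason.

To realize $\nu$, let $B_j$ be the complement in $\cC$ of
\[
\{x\in\cC:x_1<z_1,\ x_2<z_2-\xi(x)/j,\ x_3<z_3-\beta_j/j,\
x_l<z_l\text{ for }l>3\}.
\]
This $B_j$ is increasing because $\xi$ is non-decreasing. Suppose
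$\beta_j\to\beta>0$. Change the third threshold first and then the second. The
function $\xi$ does not involve $x_2$, so with the other coordinates fixed the
second change affects an interval of $x_2$ of length at most $|\xi|/j$. By
dominated convergence, $j(1_{B_j}-1_{\cC\setminus A})Q$ converges weakly to
$b_2\xi\sigma_2+\beta b_3\sigma_3$, where $b_2,b_3>0$ are the normalizing
constants of the two faces under $Q$. The same domination bounds the masses and
second moments.

The limit has total mass $\beta b_3-\epsilon b_2$. By the intermediate value
theorem we can choose $\beta_j\to\epsilon b_2/b_3$ with $Q(B_j)=\alpha$, and
then the limit is $b_2\nu$. All changes occur in $\{x_1\le z_1\}$. A newly
accepted point has $\xi<0$, so $x_1$ is bounded away from $z_1$. It also has
$x\le z+O(1/j)\one$, since $\xi$ is bounded below. For large $j$ such points lie
in a fixed set $N(z,\gamma)$, and Lemma~\ref{l:realize} completes the proof.
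\end{proof}

\section{Most powerful monotone tests}\label{sec:np}

Let the $P_i$ be independent and uniform under their nulls, let
Assumption~\ref{a:strong} hold, and put $d=r-1\ge1$. We seek the best monotone
test against the alternative in which every $P_i$ has distribution function $F$.

\begin{assumption}\label{a:elast}
On $(0,1)$, the density $F'$ is positive, continuous and strictly decreasing,
and $e(t)=tF'(t)/F(t)$ is non-increasing.
\end{assumption}

For $j=d,\dots,n$ define
\[
t_j=\sup\{t\in(0,1):e(t)\ge1-d/j\},\qquad H_j(t)=F(t)^j\,t^{d-j},
\]
where the supremum of the empty set is $0$. Then $1=t_d\ge\dots\ge t_n$. Let $J$
be the largest $j\ge d$ with $p_{(j)}\le t_j$, let $s=\min(t_J,p_{(J+1)})$ with
$p_{(n+1)}=1$, and put
\begin{equation}\label{eq:W}
W=\binom nd\binom Jd^{-1}H_J(s)\prod_{i>J}F'(p_{(i)}).
\end{equation}
This statistic depends only on $p_{(r)},\dots,p_{(n)}$. Let $\bU$ be the law of
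$d$ zeros followed by $k$ sorted independent uniform variables. Let $\bF$ be the
law of a sorted sample of size $n$ from $F$.

\begin{thm}\label{t:np}
Under Assumption~\ref{a:elast}, the following BHPC test is most powerful against
$F$ among all monotone level $\alpha$ tests of $H_0^{r/n}$:
\begin{enumerate}
\item[(a)] if $\alpha\ge t_n^k$, reject when $W\ge w$, where
$\bU(W\ge w)=\alpha$;
\item[(b)] if $\alpha<t_n^k$, reject when $p_{(n)}\le\alpha^{1/k}$.
\end{enumerate}
It is the only such test, up to null sets, in case (a), and also in case (b) if
$e$ is strictly decreasing.
\end{thm}

\begin{lem}\label{l:W}
$W$ is non-increasing in each p-value. Its only possible atom under $\bU$ is its
maximum $H_n(t_n)$, which has mass $t_n^k$. For every bounded non-increasing
Borel function $\varphi$ of the sorted p-values,
$\E_{\bF}\,\varphi\le\E_{\bU}[W\varphi]$, with equality if $\varphi$ is a
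function of $W$.
\end{lem}

\begin{proof}
We have $d\log H_j/d\log t=je(t)-(j-d)$, which is negative for $t>t_j$. On
$\{J=j\}$, the statistic $W$ does not involve $p_{(i)}$ for $i\le j$ and is
strictly decreasing in $p_{(i)}$ for $i>j+1$. It depends on
$t=p_{(j+1)}>t_{j+1}$ through $H_j(\min(t,t_j))F'(t)$. This is also strictly
decreasing, since for $t\le t_j$ it equals $e(t)H_{j+1}(t)$. There is no jump as
$p_{(j+1)}$ crosses $t_{j+1}\in(0,1)$, because
$e(t_{j+1})=\binom jd/\binom{j+1}d$. Raising the order statistics one at a time,
largest first, proves monotonicity. Outside $\{p_{(n)}\le t_n\}$, $W$ is
strictly decreasing in $p_{(n)}$, which proves the claim about atoms.

Let $Y=(J,p_{(J+1)},\dots,p_{(n)})$. The event $J=j$ says that $p_{(j)}\le t_j$
and, if $j<n$, that $p_{(j+1)}>t_{j+1}$. On it the densities of $Y$ under $\bF$
and $\bU$ are
\[
\frac{n!}{j!}F(s)^j\prod_{i>j}F'(p_{(i)})\qquad\text{and}\qquad
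\frac{k!}{(j-d)!}\,s^{j-d}.
\]
So $W$ is the likelihood ratio of $Y$, and it remains to show that
$\E_{\bF}[\varphi\mid Y]\le\E_{\bU}[\varphi\mid Y]$.

Given $Y$, the $j$ smallest p-values under $\bF$ are a sample from $F$
restricted to $(0,s]$. Under $\bU$ they are $d$ zeros and $j-d$ uniform
variables on $(0,s]$. We show that the first sorted sample is stochastically
larger. This is clear if $j=d$, so let $j>d$ and $\lambda=1-d/j$. Since
$e\ge\lambda$ on $(0,s)$, we have $F(t)/F(s)\le(t/s)^\lambda$. It is therefore
enough to compare a sample from $(t/s)^\lambda$ with the sample under $\bU$. By
R\'enyi's representation, for $d<i\le j$ the values of $-\log(p_{(i)}/s)$ in
these two samples can be realized as
\[
\sum_{l=i}^j\frac{V_l}{l\lambda}\qquad\text{and}\qquad
\sum_{l=i}^j\frac{V_l}{l-d},
\]
with the same independent standard exponentials $V_l$. The comparison follows
from $l\lambda\ge l-d$.
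\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:np}]
Let $R$ be monotone of level $\alpha$. Extend it to $[0,1]^n$ by including all
points below a point of $R$, and let $\varphi$ be the average of its indicator
over permutations of the coordinates. Then $\E_{\bF}\,\varphi$ is the power
$\Pr_F(R)$. Also $\E_{\bU}\,\varphi$ is the average of the $\vol(R_u)$, which is
at most $\alpha$ by Theorem~\ref{t:suff}.

(a) By Lemma~\ref{l:W}, a suitable $w>0$ exists and $\{W\ge w\}$ is a BHPC test
of level $\alpha$. The same lemma and the ordinary Neyman--Pearson lemma give
\[
\Pr_F(R)\le\E_{\bU}[W\varphi]\le\E_{\bU}[W1_{W\ge w}]=\bF(W\ge w).
\]
Equality forces $\varphi=1_{W\ge w}$ almost surely under $\bU$. Each $R_u$ then
agrees almost everywhere with the shadow of $\{W\ge w\}$. So
$R\subset\{W\ge w\}$ almost everywhere, and equal power makes the two tests
equal almost everywhere.

(b) We use an inequality of \citet{BS76}: for a monotone test $R$ and
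$0<\gamma\le1$,
\begin{equation}\label{eq:ifra}
\Pr_F(R)^\gamma\le\Pr_{F^\gamma}(R).
\end{equation}
To see this, let $h\ge0$ be bounded and non-increasing, and let
$K(t)=\int_0^th\,dF\ge h(t)F(t)$. Then $d(K^\gamma)\le h^\gamma\,d(F^\gamma)$,
so $(\int h\,dF)^\gamma\le\int h^\gamma\,d(F^\gamma)$. Applying this to one
coordinate at a time gives \eqref{eq:ifra}.

Let $c=\alpha^{1/k}<t_n$ and $\gamma=k/(ne(c))\le1$. The distribution
$\tilde F=F^\gamma$ satisfies Assumption~\ref{a:elast} with $\tilde e=\gamma e$.
We have $\tilde t_n\ge c$, and $\tilde H_n$ is constant on $[c,\tilde t_n]$
because $\tilde e=k/n$ there. By \eqref{eq:ifra} and Lemma~\ref{l:W} for
$\tilde F$,
\[
\Pr_F(R)^\gamma\le\Pr_{\tilde F}(R)\le\alpha\tilde H_n(c)=F(c)^{\gamma n}.
\]
The test $p_{(n)}\le c$ attains this bound. If $e$ is strictly decreasing then
$\tilde t_n=c$, and uniqueness follows from (a) applied to $\tilde F$.
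\end{proof}

\begin{exmp}[A common normal effect]\label{e:gauss}
In the one-sided model let all $\theta_i=\mu>0$. With $x=G_0^{-1}(t)$ and the
normal hazard rate $h=\phi/(1-\Phi)$, we have $e(t)=h(x-\mu)/h(x)$. The function
$(\log h)'(x)=h(x)-x$ is the normal mean residual life, which is strictly
decreasing. So $e$ decreases strictly from $1$ to $0$. The most powerful test is
therefore unique, and hence admissible.

Here $t_{n-1}>0$, so $W$ is at most a constant times $F'(p_{(n)})$ for $p_{(n)}$
near $1$, and this tends to $0$. In both cases of Theorem~\ref{t:np}, each
shadow thus accepts whenever one of its $X_i$ is small enough. For $r<n$ these
points have convex hull $\real^k$, so every shadow is inadmissible by
Theorem~\ref{t:convex}. In particular, for $1<r<n$, no test covered by the
sufficient condition of Wang and Owen is most powerful against any common
effect.
\end{exmp}

\begin{exmp}[Trimmed Fisher tests]
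Let $F(t)=t^\lambda$ with $0<\lambda<1$, and put $m=(r-1)/(1-\lambda)$ and
$j=\lfloor m\rfloor$. If $m<n-1$, the most powerful test rejects for large
values of
\[
-(j+1-m)\log p_{(j+1)}-\sum_{i>j+1}\log p_{(i)}.
\]
This is Fisher's statistic with the $m$ smallest p-values removed, the last of
them fractionally. Removing only $r-1$, as the Fisher BHPC test does,
corresponds to the limit $\lambda\to0$ of very strong effects. If $m\ge n-1$,
the test $p_{(n)}^k\le\alpha$ is most powerful.
\end{exmp}

\section{Conclusion and future work}\label{sec:concl}

Admissibility passes from meta-analysis tests to PC tests under any dependence
and without sensitivity. It passes back when the alternatives separate monotone
tests, and in Birnbaum's model condition \eqref{eq:A} describes the admissible
tests exactly. For independent normal statistics it passes back for sums, in the
sense of Theorem~\ref{t:sum}, but not in general. The exceptions include Simes'
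test with $r=n-1$ and the most powerful tests of Example~\ref{e:gauss}.

We have not described all admissible monotone tests in the independent normal
models. Simes' rule shows that no such description can rest only on which
shadows are admissible. We also do not know whether Theorem~\ref{t:sum}(b) holds
without its conditions on $k$ and on the range of $\psi$. Finally,
Theorem~\ref{t:np} treats identically distributed alternatives, and the best
monotone test for studies of unequal size remains to be found.

\end{document}
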